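\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\SL}{\mathrm{SL}(3,\R)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ima}{\boldsymbol{i}}

\begin{document}

\title{Limits of convex domains and of closed convex projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

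\begin{abstract}
We describe, in terms of Pick differentials, the Hausdorff limits modulo projective transformations of an arbitrary sequence of properly convex domains in the projective plane. This extends a theorem of Nie, and proves the extension to zeros of unbounded multiplicity that he conjectured. We then determine explicitly the closure of the set of domains covering a closed convex projective surface of genus $g$. In particular, a polygon lies in this closure if and only if it has at most $6g-3$ sides.
\end{abstract}

\maketitle

\section{Introduction}
Let $\C$ be the space of properly convex domains in $\RP$ with the Hausdorff topology. The theory of affine spheres equips every oriented $\Omega\in\C$ with a complex structure and a holomorphic cubic differential $\psi_\Omega$, its \emph{Pick differential}. Conversely, call a connected Riemann surface $X$ with a holomorphic cubic differential $\psi$ an \emph{admissible pair} if $X$ is hyperbolic or $\psi\not\equiv0$. The universal cover of such a pair comes from a domain $\Omega(X,\psi)\in\C$, which is unique up to projective equivalence (written $\cong$).

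We say that $\Omega\in\C$ is a \emph{limit domain} of a sequence $(\Omega_i)$ if $a_i(\Omega_i)\to\Omega$ for some $a_i\in\SL$. Nie \cite{nie} proved that the limit domains are triangles and regular polygons under three hypotheses: the flat metrics $|\psi_{\Omega_i}|^{2/3}$ are complete, the zeros move away from each other, and their multiplicities are bounded. Our first theorem makes no hypothesis on the sequence.

Let $X_i$ and $X$ be domains in $\CC$ carrying holomorphic functions $\psi_i$ and $\psi$, which we identify with the differentials $\psi_i\,dz^3$ and $\psi\,dz^3$. We say that $(X_i,\psi_i)$ \emph{converges to the kernel} $(X,\psi)$ if
\begin{itemize}
\item[(K1)] each compact subset of $X$ lies in $X_i$ for large $i$, and $\psi_i\to\psi$ uniformly on it;
\item[(K2)] no point of $\partial X$ has a neighborhood $U$ such that, along a subsequence, $U\subset X_i$ and the $\psi_i$ are uniformly bounded on $U$.
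\end{itemize}

\begin{thmx}\label{A}
Let $(\Omega_i)$ be any sequence in $\C$. Orient each $\Omega_i$ and identify it conformally with a domain $X_i\subset\CC$, with Pick differential $\psi_i\,dz^3$. Then $\Omega$ is a limit domain of a subsequence if and only if there are $c_i\in\CC$ and $\lambda_i>0$ such that a subsequence of
$$
\big(\lambda_i^{-1}(X_i-c_i),\ \lambda_i^3\psi_i(c_i+\lambda_iz)\big)
$$
converges to an admissible kernel $(X,\psi)$ with $\Omega\cong\Omega(X,\psi)$. It is a limit domain of $(\Omega_i)$ itself if and only if this holds for every subsequence.
\end{thmx}

The rescaling is modelled on Zalcman's lemma \cite{zalcman}, and the convergence on Carath\'eodory's kernel theorem. The proof, in \S\ref{sec_kernel}, shows that the Blaschke metric is always bi-Lipschitz, with a universal constant, to a metric read off directly from $\psi$.

We draw two consequences in \S\ref{sec_polygons}. The first contains the main theorem of \cite{nie} and confirms the conjecture made at the end of its introduction. Let $\Pi$ be the interior of the convex hull of $\{(j,j^2)\mid j\in\mathbb{Z}\}\subset\R^2$, an infinite polygon whose vertices form a parabolic orbit.

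\begin{thmx}\label{B}
Suppose that the flat metric of every $\psi_{\Omega_i}$ is complete, and that the infimum of the flat distances between its distinct zeros tends to $+\infty$. Up to projective equivalence, the limit domains of $(\Omega_i)$ are exactly:
\begin{itemize}
\item the triangle;
\item the regular $(n+3)$-gon, for each $n\geq1$ such that $\psi_{\Omega_i}$ has a zero of multiplicity $n$ for all large $i$;
\item the ellipse and $\Pi$, provided that for all large $i$ one can choose a zero of $\psi_{\Omega_i}$ so that the multiplicities tend to $\infty$.
\end{itemize}
\end{thmx}

The second gives the exact hypothesis under which all limits are polygons with a given bound on the number of sides.

\begin{thmx}\label{Cthm}
For a sequence $(\Omega_i)$ in $\C$ and an integer $d\geq0$, the following are equivalent.
\begin{itemize}
\item[(a)] Every limit domain of every subsequence is a polygon with at most $d+3$ sides.
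\item[(b)] For each $R>0$ and all large $i$, the flat metric of $\psi_{\Omega_i}$ is complete and its balls of radius $R$ contain at most $d$ zeros, counted with multiplicity.
\end{itemize}
\end{thmx}

The second part of the paper concerns closed surfaces. For $g\geq2$, let $\D_g\subset\C$ be the set of developing images of convex projective structures on the closed oriented surface of genus $g$. By Labourie \cite{labourie} and Loftin \cite{loftin}, these are the domains $\Omega(\Sigma,\psi)$ with $\Sigma$ closed of genus $g$. Their limits are known for several kinds of degeneration. Rays $(\Sigma,t\psi)$ are treated in \cite{nie}; see \cite{ltw} for the associated limits in buildings. As reported in \cite{nie}, Dumas and Wolf studied sequences whose Riemann surfaces stay in a compact set. Loftin \cite{loftin_neck} treated neck separation, where poles of order at most $3$ appear, and asked how poles of higher order are related to degenerations. We determine the whole closure $\overline{\D}_g$ of $\D_g$ in $\C$.

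A \emph{meromorphic pair} is an admissible pair $(Y,\phi)$ where $Y$ is a compact Riemann surface with finitely many points $q_j$ removed (possibly none), and $\phi$ is meromorphic at these points. Let $m_j$ be the order of the pole at $q_j$, so that $m_j\leq0$ when there is no pole. If $m_j\in\{3,6,9,\dots\}$, let $r_j$ be the residue at $q_j$ of a local branch of $\phi^{1/3}$. Otherwise put $r_j=0$. Let $Y_0$ be the compact surface obtained by removing small open disks around the $q_j$.

\begin{definition}\label{def_fit}
The pair $(Y,\phi)$ \emph{fits in genus $g$} if $Y_0$ embeds in the closed oriented surface of genus $g$ so that every complementary component $C$ is of one of the following types. Here $g_C$ is the genus of $C$ and $J$ indexes the punctures facing $C$.
\begin{itemize}
\item[(I)] $m_j\leq3$ for all $j\in J$, and $\chi(C)<0$.
\item[(II)] $m_j\leq 3$ for all $j\in J$, $C$ is an annulus, and $\sum_{j\in J}r_j^3=0$.
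\item[(III)] $m_j\geq4$ for some $j\in J$, and
\begin{equation}\label{eq_fit}
\sum_{j\in J}\big(\max(m_j,4)-6\big)\leq 6g_C-6 .
\end{equation}
If $g_C=1$, we also require that the unordered list of those $m_j$, $j\in J$, that differ from $6$ be neither $(5)$ nor $(5,7)$, and that, if this list is empty, $\sum_{j\in J}r_j=0$ for some choice of branches.
\end{itemize}
\end{definition}

\begin{thmx}\label{Dthm}
Let $g\geq2$. A domain $\Omega\in\C$ belongs to $\overline{\D}_g$ if and only if either its group $\Aut(\Omega)$ of projective automorphisms is not discrete, or $\Omega\cong\Omega(Y,\phi)$ for a meromorphic pair that fits in genus $g$.
\end{thmx}

\begin{corx}\label{E}
A convex polygon belongs to $\overline{\D}_g$ if and only if it has at most $6g-3$ sides.
\end{corx}

The ``if'' part of Theorem \ref{Dthm} is proved in \S\ref{sec_if} by gluing flat surfaces. The ``only if'' part, in \S\ref{sec_onlyif}, rests on a doubling inequality for cubic differentials whose constant depends only on the genus.

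We close with two remarks on Definition \ref{def_fit}. First, the orders $m_j$ have a projective meaning. By \cite{nie_poles}, the end $q_j$ has finite volume if $m_j\leq2$, a geodesic boundary if $m_j=3$, and a broken geodesic boundary with $m_j-3$ vertices if $m_j\geq4$. Second, the conditions in genus one reflect the global residue condition of Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{bcggm}. We borrow from that work the ideas of correcting residues before gluing and of comparing scales across nodes, and we prove the versions that we need. Related limits are studied in \cite{ot} for Blaschke metrics and in \cite{gupta} for harmonic maps.

\section{Preliminaries}\label{sec_prelim}
This section states the results that we quote and derives a convergence criterion from them. We write $D(z,r)$ for Euclidean disks and $\DD=D(0,1)$.

\subsection{Wang's equation}\label{subsec_wang}
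For a cubic differential $\psi=\psi(z)dz^3$, \emph{Wang's equation} for a conformal metric $b=e^u|dz|^2$ reads
\begin{equation}\label{eq_wang}
\Delta u=2e^u-4|\psi|^2e^{-2u}.
\end{equation}
An admissible pair has a unique complete solution, its \emph{Blaschke metric}, and the curvature of this solution lies in $[-1,0]$ \cite[Thm.~1.1]{nie_poles}. Nonpositivity of the curvature means that
\begin{equation}\label{eq_flat}
b\geq 2^{1/3}h,\qquad\text{where } h:=|\psi|^{2/3}.
\end{equation}
We write $b_\Omega$ for the Blaschke metric of $(\Omega,\psi_\Omega)$. Its balls are convex disks, so a Jordan curve of length $\ell$ in $\Omega$ encloses a region of diameter at most $\ell$.

The assignment $\Omega\mapsto(\Omega,\psi_\Omega)$ is a bijection between oriented domains and simply connected admissible pairs, up to isomorphism, and it identifies the isomorphisms on the two sides (see \cite[\S2]{nie}). The ellipse corresponds to $(\DD,0)$. By Dumas and Wolf \cite{dw}, polygons with $d+3$ sides correspond to polynomial differentials of degree $d$ on $\CC$, and the regular one corresponds to $z^ddz^3$.

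\subsection{Compactness and continuity}\label{subsec_compact}
Benz\'ecri \cite{benzecri} proved that $\SL$ acts properly and cocompactly on the space of pointed domains $(\Omega,p)$, $p\in\Omega$. Benoist and Hulin proved that if oriented domains $\Omega_i$ converge to $\Omega$, then $b_{\Omega_i}\to b_\Omega$ and $\psi_{\Omega_i}\to\psi_\Omega$ in $C^\infty_{\rm loc}(\Omega)$ (\cite[Cor.~3.3]{bh}, \cite[Thm.~4.4]{dw}). Together these results give universal bounds on $\psi_\Omega$, on the curvature of $b_\Omega$, and on all their covariant derivatives.

We say that open sets $U_i$ \emph{exhaust} $X$ if each compact subset of $X$ lies in $U_i$ for large $i$.

\begin{proposition}\label{prop_criterion}
Let $(X_i,\psi_i)$ and $(X,\psi)$ be admissible pairs with Blaschke metrics $b_i$ and $b$. Let $U_i$ exhaust $X$, and let $F_i:U_i\to X_i$ be orientation preserving embeddings with $F_i^*b_i\to b$ and $F_i^*\psi_i\to\psi$ in $C^\infty_{\rm loc}$. Let $x_i$ stay in a compact subset of $X$, and let $p_i\in\Omega_i:=\Omega(X_i,\psi_i)$ lie over $F_i(x_i)$.

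If a subsequence of $(a_i\Omega_i,a_ip_i)$ converges to a pointed domain $(\Omega,p)$, with $a_i\in\SL$, then $\Omega\cong\Omega(X,\psi)$. Moreover, $\Omega(X,\psi)$ is a limit domain of $(\Omega_i)$.
\end{proposition}
\begin{proof}
We may assume that the orientations converge. Lift $F_i$ to maps from disks exhausting the universal cover $\widetilde X$ into $a_i\Omega_i$, sending bounded lifts of the $x_i$ to $a_ip_i$. These maps are asymptotically isometric in $C^\infty_{\rm loc}$, and the target metrics converge to the complete metric $b_\Omega$. Hence a subsequence converges smoothly to a local isometry $\widetilde X\to\Omega$ preserving the cubic differentials. Since $b$ is complete, this map is a covering, hence an isomorphism. The last assertion follows by choosing $a_i$ so that $(a_i\Omega_i,a_ip_i)$ stays in a compact set.
\end{proof}

We will use three more classical facts.
\begin{itemize}
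\item (Koebe) If $f_i$ is univalent on $D(0,R_i)$ and $R_i\to\infty$, then $(f_i-f_i(0))/f_i'(0)$ tends to the identity locally uniformly.
\item (Huber \cite{huber}) A complete oriented surface with integrable curvature is conformally a compact surface minus finitely many points.
\item (Osserman \cite[Lemma 9.6]{osserman}) If $f$ is holomorphic and nonvanishing on $\{|z|>R\}$ and $\int|f||dz|=\infty$ along every path to $\infty$, then $f$ has at most a pole at $\infty$.
\end{itemize}

\subsection{Meromorphic cubic differentials}\label{subsec_mero}
We need the following normal forms \cite[\S3]{bcggm}. At a point of order $\alpha\geq-2$, a cubic differential is $y^\alpha dy^3$ in a suitable coordinate. At a triple pole it is $r^3(dw/w)^3$. At a pole of order $m\geq4$, there is a coordinate $v$, equal to $\infty$ at the pole, in which it is
\begin{equation}\label{eq_normal}
\Big(v^{\alpha/3}-\frac rv\Big)^3dv^3,\qquad \alpha=m-6 .
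\end{equation}
Here $r$ is the residue defined in the introduction, for any prescribed branch.

\begin{theorem}[Gendron--Tahar {\cite[Thm.~1.3]{gt}}]\label{thm_gt}
Consider a list of nonzero integers $\geq-2$ with sum $6g'-6$. Unless $g'=1$ and the list is empty or $(1,-1)$, it is the list of orders of the zeros and poles of a meromorphic cubic differential on a compact surface of genus $g'$ which is not the cube of an abelian differential.
\end{theorem}
For $g'=0$ this is immediate, since some order is $-1$ or $-2$.

Finally, let $\psi$ be holomorphic near a compact subsurface $W$ and nonzero on $\partial W$. Near a boundary component $\beta$, take a conformal coordinate $\zeta$ in which $\beta$ is a circle centered at $0$ and $W$ lies on its outer side. Let $k(W,\beta)$ be the winding number of $\psi/(d\zeta/\zeta)^3$ along this circle. It changes sign when $W$ is replaced by the other side of $\beta$. The Poincar\'e--Hopf formula gives the number of zeros in $W$, with multiplicity, as
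\begin{equation}\label{eq_count}
N(W)=-3\chi(W)-\sum_\beta k(W,\beta).
\end{equation}

\section{Limit domains come from kernels}\label{sec_kernel}
In this section we estimate the Blaschke metric and deduce Theorem \ref{A}.

\subsection{A universal estimate}
For an admissible pair with $X\subset\CC$, put $\rho=0$ outside $X$ and
$$
\rho(z):=\sup\big\{r>0\ \big|\ D(z,r)\subset X\text{ and } r^3|\psi|\leq1\text{ on }D(z,r)\big\}\qquad(z\in X).
$$
This function is finite and $1$-Lipschitz on $\CC$, and positive on $X$. The metric $\rho^{-2}|dz|^2$ is complete on $X$. Indeed, along a path of finite length $\log\rho$ is bounded, so the path has finite Euclidean length and stays away from $\partial X$.

\begin{proposition}\label{prop_estimate}
Any solution of \eqref{eq_wang} on $\DD$ with $|\psi|\leq1$ satisfies $e^{u(0)}\leq5$. There is a universal $c>0$ such that, if $X\subset\CC$ is simply connected, the Blaschke metric of $(X,\psi)$ satisfies
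$$
c\,\rho^{-2}|dz|^2\leq b\leq 5\,\rho^{-2}|dz|^2 .
$$
\end{proposition}
\begin{proof}
For the first assertion we may assume, by shrinking the disk slightly, that $u$ is bounded. The function $u_+=\log\big(5(1-|z|^2)^{-2}\big)$ satisfies
$$
\Delta u_+=8(1-|z|^2)^{-2}\leq2e^{u_+}-4|\psi|^2e^{-2u_+}.
$$
The right side of \eqref{eq_wang} is strictly increasing in $u$, so $u-u_+$ has no positive maximum. Thus $u\leq u_+$. The upper bound on $b$ follows by rescaling.

For the lower bound, normalize the point to be $0$ and $e^{u(0)}=1$. We must bound $\rho(0)$ from below. Let $s$ be the $b$-distance from $0$, and let $f:\DD\to B=\{s<1\}$ be a Riemann map with $f(0)=0$. As the curvature is at least $-1$, we have $\Delta_b s\leq\coth s$, so $\log\tanh(s/2)$ is superharmonic off $0$. Hence $\log|f^{-1}|-\log\tanh(s/2)$ is bounded and subharmonic on $B\setminus\{0\}$. Comparing its limit at $0$ with its boundary value gives $|f'(0)|\geq2\tanh\frac12$.

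Write $f^*b=e^v|d\zeta|^2$. The function $e^v$ is subharmonic, and its integral is the area of $B$, which is at most $2\pi(\cosh1-1)$. So $e^v$ is universally bounded on $D(0,\frac12)$, and by \eqref{eq_flat} so is $|\psi\circ f||f'|^3$. By Koebe's theorems, $|f'|$ is universally bounded below on this disk, and the image of the disk contains $D(0,|f'(0)|/8)$. Thus $X$ contains a disk of definite radius about $0$ on which $\psi$ is universally bounded.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
\begin{proposition}\label{prop_kernel}
If simply connected admissible pairs $(X_i,\psi_i)$ converge to an admissible kernel $(X,\psi)$, their Blaschke metrics converge to that of $(X,\psi)$ in $C^\infty_{\rm loc}(X)$.
\end{proposition}
\begin{proof}
Let $z\in X$. Condition (K1) gives $\liminf\rho_i(z)\geq\rho(z)$. If $\rho_i(z)>r$ along a subsequence, then $D(z,r)$ misses $\partial X$ by (K2). It therefore lies in $X$, and $r^3|\psi|\leq1$ on it. So $\rho_i\to\rho$ on $X$, locally uniformly by the Lipschitz bound.

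By Proposition \ref{prop_estimate}, the logarithmic densities $u_i$ are locally bounded on $X$. Elliptic estimates for \eqref{eq_wang} make them precompact in $C^\infty_{\rm loc}$. Every limit metric solves Wang's equation for $\psi$ and dominates the complete metric $c\rho^{-2}|dz|^2$. By uniqueness, it is the Blaschke metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The ``if'' part follows from Propositions \ref{prop_kernel} and \ref{prop_criterion}.

Conversely, we may assume $\Omega_i\to\Omega$. Fix $p\in\Omega$, let $c_i\in X_i$ correspond to $p$, and rescale with $\lambda_i=\rho_i(c_i)$. Keeping the same notation for the rescaled pairs, we have $\rho_i(0)=1$. Along a subsequence, $\rho_i$ converges locally uniformly on $\CC$ to a function $\rho_\infty$. Let $X$ be the component of $\{\rho_\infty>0\}$ containing $0$. Montel's theorem gives (K1) along a further subsequence, and (K2) holds because $\rho_\infty=0$ on $\partial X$. The kernel is not $(\CC,0)$, since that would force $\rho_i(0)\to\infty$. Nor is it $\CC$ minus a point, by (K2), the simple connectivity of $X_i$ and the maximum principle. So it is admissible, and the same two propositions give $\Omega\cong\Omega(X,\psi)$.

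The last assertion holds because $\Omega$ is a limit domain exactly when its distance to the $\SL$-orbit of $\Omega_i$ tends to $0$.
\end{proof}

\subsection{Exhaustions}
We will often recognize a limit as follows.
\begin{corollary}\label{cor_embed}
Let $(X_i,\psi_i)$ and $(X,\psi)$ be admissible pairs, let $U_i$ exhaust $X$, and let $F_i:U_i\to X_i$ be holomorphic embeddings with $F_i^*\psi_i=\psi$. If $X=\CC$, or if the flat metric of $\psi$ is complete, then the hypotheses of Proposition \ref{prop_criterion} hold.
\end{corollary}
\begin{proof}
Suppose $X=\CC$. Realize $\widetilde X_i$ in $\CC$ and lift $F_i$ over large disks. By Koebe's theorem, the lifts tend to the identity after affine changes of the target coordinates. Thus the pairs $(\widetilde X_i,\psi_i)$ converge to the kernel $(\CC,\psi)$, and Proposition \ref{prop_kernel} applies.

In the other case, write $F_i^*b_i=e^{u_i}|dz|^2$ locally. By Proposition \ref{prop_estimate}, $u_i$ is locally bounded above. Moreover $0\leq\Delta u_i\leq2e^{u_i}$, and \eqref{eq_flat} bounds $u_i$ below away from the zeros of $\psi$. By Harnack's inequality, $u_i$ is locally bounded. The metrics are therefore precompact in $C^\infty_{\rm loc}$, and every limit is a solution which is complete by \eqref{eq_flat}.
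\end{proof}

\section{Polygonal limit domains}\label{sec_polygons}
Here we prove Theorems \ref{B} and \ref{Cthm}. The Pick differential, flat metric and Blaschke metric of $\Omega_i$ are denoted by $\psi_i$, $h_i$ and $b_i$. When $h_i$ is complete it is $\mathrm{CAT}(0)$. A ball containing no zero, except possibly its center, is then isomorphic to a ball about $0$ in $(\CC,z^ndz^3)$, where $n\geq0$ is the order at the center.

\subsection{Proof of Theorem \ref{B}}
Put $\Omega_e=\Omega(\CC,e^wdw^3)$, which is neither a polygon nor an ellipse. Given $p_i\in\Omega_i$, let $d_i\in[0,\infty]$ be the flat distance from $p_i$ to the zeros, and let $n_i$ be the multiplicity of a nearest zero. Corollary \ref{cor_embed} identifies the limit based at $p_i$ in three situations.
\begin{enumerate}
\item If $d_i\to\infty$, larger and larger disks of $(\CC,dz^3)$ embed around $p_i$. The limit is a triangle.
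\item If $d_i$ is bounded and $n_i=n$, the same holds for $(\CC,z^ndz^3)$. The limit is a regular $(n+3)$-gon.
\item If $d_i$ stays in a compact subset of $(0,\infty)$ and $n_i\to\infty$, the limit is $\Omega_e$.
\end{enumerate}
To see (3), set $w=(n_i+3)\log z-3\log(n_i+3)$ near the nearest zero. Then $z^{n_i}dz^3=e^wdw^3$, and the distance to the zero is $3e^{\operatorname{Re}w/3}$. So the region
$$
\{\operatorname{Re}w<A_i,\ |\operatorname{Im}w|<\pi(n_i+3)\}
$$
embeds in $\Omega_i$ for some $A_i\to\infty$. After multiplying $z$ by an $(n_i+3)$-th root of unity, $p_i$ has $|\operatorname{Im}w|\leq\pi$, so its $w$-coordinate is bounded.

Now suppose $\Omega_i\to\Omega$. Take $p_i=p\in\Omega$, with $\psi_\Omega(p)\neq0$ unless $\Omega$ is an ellipse. Except in the elliptic case, $d_i$ is then bounded away from $0$. Every subsequence has a further subsequence on which (1) holds, or (2) holds, or $d_i$ is bounded and $n_i\to\infty$. In the last case $\Omega$ is an ellipse or is equivalent to $\Omega_e$. The conclusions are mutually exclusive, so the same case, with the same $n$, occurs for all these subsequences. This proves that the conditions of the theorem are necessary, with $\Omega_e$ in place of $\Pi$.

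Conversely, points as in (1) always exist, since the zeros move apart. Points as in (2) exist under the stated condition. If there are zeros whose multiplicities tend to $\infty$, points at distance $1$ from them satisfy (3). Any limit based at these zeros themselves has a Pick differential vanishing to infinite order, by \S\ref{subsec_compact}, and is thus an ellipse.

It remains to identify $\Omega_e$. The points
$$
\Big(\tfrac{k}{2\pi}\sin\tfrac{2\pi j}{k},\ \tfrac{k^2}{2\pi^2}\big(1-\cos\tfrac{2\pi j}k\big)\Big),\qquad j\in\mathbb{Z},
$$
are the vertices of an affinely regular $k$-gon. They lie in $\{y\geq x^2\}$ and tend to $(j,j^2)$ as $k\to\infty$, so these polygons converge to $\Pi$ in $\C$. This sequence satisfies the hypotheses of the theorem, and $\Pi$ is neither a finite polygon nor an ellipse. Hence $\Pi\cong\Omega_e$.\qed

\subsection{Proof of Theorem \ref{Cthm}}
Assume (a), and suppose that (b) fails for some $R$. Along a subsequence there are points $p_i$ whose closed flat $R$-ball is noncompact or contains more than $d$ zeros. We may assume $(\Omega_i,p_i)\to(\Omega,p)$, where $\psi_\Omega$ is a nonzero polynomial of degree at most $d$ on $\CC$. Surround $p$ and all zeros by a compact annulus of flat width greater than $R$. For large $i$, this annulus has $h_i$-width greater than $R$, and $\psi_i$ has at most $d$ zeros inside its outer boundary. This is a contradiction.

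Assume (b), let $\Omega_i\to\Omega$ along a subsequence, and fix $p\in\Omega$ and $R>0$. For large $i$, there is $t\in\{R+1,R+3,\dots,R+2d+1\}$ such that no zero has flat distance from $p$ in $(t-1,t+1)$. The flat circle of radius $t$ about $p$ is a Jordan curve of $h_i$-length at most $2\pi(1+d/3)t$. Each of its points is the center of a Euclidean unit disk, so $b_i\leq5h_i$ along it by Proposition \ref{prop_estimate}. By \S\ref{subsec_wang}, the flat $R$-ball about $p$ lies in a $b_i$-ball about $p$ whose radius $C_R$ is independent of $i$.

In the limit, every path from $p$ that leaves the $b_\Omega$-ball of radius $C_R+1$ has flat length at least $R$. So $\psi_\Omega\not\equiv0$ and its flat metric is complete. It has at most $d$ zeros, because zeros persist in $\psi_i$ at bounded flat distance from $p$. Huber's theorem, applied after smoothing the cone points, shows that $\Omega$ is conformally $\CC$. Write $\psi_\Omega=Pe^Hdz^3$ with $P$ a polynomial of degree at most $d$ and $H$ entire. Osserman's lemma applies to $z^de^{H/3}$ and shows that $H$ is constant. Thus $\Omega$ is a polygon with at most $d+3$ sides.\qed

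\section{Construction of limits in genus $g$}\label{sec_if}
This section establishes the ``if'' part of Theorem \ref{Dthm}.

\subsection{Domains with nondiscrete automorphism group}
Let $\Aut(\Omega)$ be nondiscrete. The ellipse is in $\D_g$, so assume $\psi_\Omega\not\equiv0$. A one-parameter subgroup of $\Aut(\Omega)$ is generated by a holomorphic vector field $V$. The holomorphic function $\psi_\Omega(V,V,V)$ is constant on orbits, hence is a nonzero constant. So the flow has no fixed point, and
$$
(\Omega,\psi_\Omega)\cong(X,c\,dz^3),
$$
where $X$ is a horizontal strip, a half-plane or $\CC$. The last two are kernels of sequences of strips. By Theorem \ref{A}, it suffices to treat $X=\{|y|<\pi/2\}$, where $z=x+\ima y$.

The hyperbolic metric of $X$ is $|dz|/\cos y$. Choose closed surfaces $\Sigma_i=X/\Gamma_i$ of genus $g$ in which the real axis covers a simple closed geodesic of length $\ell_i\to0$. Let $T_i(z)=z+\ell_i$. By the collar lemma, $N_i=\{|y|<y_i\}/\langle T_i\rangle$ embeds in $\Sigma_i$ for some $y_i\to\pi/2$. The hyperbolic norm and area form satisfy $\|dz^3\|\,dA=\cos y\,dx\,dy$, which is integrable on $X/\langle T_i\rangle$. Therefore the Poincar\'e series
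$$
\Theta_i=\sum_{\gamma\in\langle T_i\rangle\backslash\Gamma_i}\gamma^*dz^3
$$
defines a holomorphic cubic differential on $\Sigma_i$. Since $N_i$ embeds, unfolding gives
$$
\int_{N_i}\|\Theta_i-dz^3\|\,dA\leq\int_{(X/\langle T_i\rangle)\setminus N_i}\cos y\,dx\,dy=2\ell_i(1-\sin y_i).
$$
A compact subset of $X$ meets $O(1/\ell_i)$ periods, so $\Theta_i\to dz^3$ locally in $L^1$, hence locally uniformly. By Theorem \ref{A}, $\Omega(X,c\,dz^3)$ is a limit domain of the sequence $\Omega(\Sigma_i,c\,\Theta_i)$.

\subsection{Meromorphic pairs}
The main step is the following proposition, whose proof occupies the next subsection.
\begin{proposition}\label{prop_glue}
Suppose $(Y,\phi)$ fits in genus $g$ and $m_j\geq3$ for all $j$. Then every compact subset of $Y$ has a neighborhood that embeds holomorphically in a closed pair $(\Sigma,\psi)$ of genus $g$, with $\psi$ restricting to $\phi$.
\end{proposition}

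\begin{proof}[Proof of the ``if'' part of Theorem \ref{Dthm}]
Let $(Y,\phi)$ fit in genus $g$. If all $m_j\geq3$, the flat metric is complete, and Proposition \ref{prop_glue} and Corollary \ref{cor_embed} give $\Omega(Y,\phi)\in\overline{\D}_g$.

Suppose some $m_j\leq2$, and let $n'$ be the number of poles of order at least $4$. Either $\chi(Y)<0$, or $Y=\CC^*$ and $n'=1$. Thus $-2\chi(Y)+n'>0$. This says that the bundle $K^3\big(2\sum_jq_j+\sum_{m_j\geq4}q_j\big)$ has degree greater than that of the canonical bundle $K$, so its $H^1$ vanishes. Hence there is a cubic differential $\theta$, holomorphic on $Y$ and with at most triple poles, whose coefficients of $(dw/w)^3$ at the punctures with $m_j\leq3$ are arbitrarily prescribed. Choose them to be $0$ if $m_j=3$ and $\pm1$ if $m_j\leq2$, with opposite signs at the two ends of an annulus of type (II).

For $\epsilon\neq0$, all poles of $\phi+\epsilon\theta$ have order at least $3$, and every puncture is a pole. At the punctures with $m_j\geq3$, the orders and residues are unchanged. So $(Y,\phi+\epsilon\theta)$ fits in genus $g$, and its domain lies in $\overline{\D}_g$. We conclude by letting $\epsilon\to0$ and applying Theorem \ref{A} on the universal cover of $Y$.
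\end{proof}

\subsection{Proof of Proposition \ref{prop_glue}}
We fill in the complementary components one at a time, changing $Y$ only in arbitrarily small neighborhoods of the punctures. Two triple poles $r^3(dw/w)^3$ and $-r^3(dw'/w')^3$ can be joined by the identification $ww'=t$, with $t$ small, which matches the differentials exactly. This deals with type (II).

For type (I), give the interior of $C$ the structure of a punctured Riemann surface. Since $\chi(C)<0$, the vanishing of $H^1$ used above provides a differential on it with triple poles and coefficients $-r_j^3$. Join these poles to those of $Y$.

Consider type (III). If $m_j=3$, first join $q_j$ to the point $0$ of the sphere with differential $-r_j^3(1+w)(dw/w)^3$. This replaces $q_j$ by a pole of order $4$ without changing the topology. So we may assume that $\alpha_j:=m_j-6\geq-2$ for all $j\in J$. By \eqref{eq_fit}, the integer $e=6g_C-6-\sum\alpha_j$ is nonnegative.

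By Theorem \ref{thm_gt}, there is a compact surface $T$ of genus $g_C$ with a meromorphic cubic differential $\tau$ having order $\alpha_j$ at distinct points $t_j$, exactly $e$ further simple zeros, and no other zeros or poles. Indeed, the forbidden pattern $(1,-1)$ arises only from the excluded lists $(5)$ and $(5,7)$. We can take $\tau$ not to be a cube, unless $g_C=1$ and all $\alpha_j=0$. In that case we take $\tau=dz^3$ on a torus, and choose the branches with $\sum r_j=0$.

Let $T^*$ be $T$ minus the $t_j$ and the $e$ simple zeros. The branches of $\tau^{1/3}$ define a closed $1$-form $\omega$ on $T^*$ with values in a flat line bundle $L$, whose holonomy consists of cube roots of unity. Take coordinates $y_j$ at $t_j$ with $\omega=y_j^{\alpha_j/3}dy_j$. In the exceptional torus case, take $y_j=z-t_j$.

We claim that there is a smooth closed $L$-valued $1$-form $\eta$ on $T^*$ that equals $-r_j\,dy_j/y_j$ near each $t_j$ and vanishes near the $e$ simple zeros. This makes sense because $L$ is trivial near $t_j$ whenever $r_j\neq0$. Using cutoff functions, choose a form $\eta_0$ with this local behavior. Then $d\eta_0$ has compact support. If $\tau$ is not a cube, $L$ is nontrivial and
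$$
H^2_c(T^*;L)=H^0(T^*;L^*)^*=0 .
$$
In the exceptional torus case, $\int d\eta_0=0$ because $\sum r_j=0$. In both cases $d\eta_0=d\eta_1$ with $\eta_1$ compactly supported, and $\eta=\eta_0-\eta_1$ proves the claim.

Put $\omega_\lambda=\lambda\omega+\eta$. Outside fixed small disks around the removed points, and for large $\lambda>0$, this closed form is an orientation preserving isomorphism on each tangent plane. Its local primitives are therefore charts of a complex structure for which $\omega_\lambda^3$ is holomorphic. Near the simple zeros $\omega_\lambda^3=\lambda^3\tau$, so the structure extends over those disks.

Fix a small $\epsilon$. On the annulus $\epsilon<|y_j|<2\epsilon$, the substitution $v=\lambda^{3/(\alpha_j+3)}y_j$ turns $\omega_\lambda^3$ into the normal form \eqref{eq_normal} of $\phi$ at $q_j$. Discard $\{|y_j|\leq\epsilon\}$ from $T$ and $\{|v|\geq2\epsilon\lambda^{3/(\alpha_j+3)}\}$ from $Y$, and identify the two annuli. This fills in $C$, and the part discarded from $Y$ shrinks to the punctures as $\lambda\to\infty$.\qed

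\section{Every limit in genus $g$ is on the list}\label{sec_onlyif}
We now prove the ``only if'' part of Theorem \ref{Dthm}, and then Corollary \ref{E}.

\subsection{A doubling inequality}
\begin{lemma}\label{lem_doubling}
There is a constant $A$, depending only on $g$, with the following property. Let $\psi$ be a holomorphic cubic differential on a closed surface $\Sigma$ of genus $g$, and let $F\,dz^3$ be its pull-back by a holomorphic embedding $\DD\to\Sigma$. Then
$$
\max_{|z|\leq1/2}|F|\leq A\max_{|z|\leq1/4}|F| .
$$
\end{lemma}
\begin{proof}
Assume $\psi\not\equiv0$, and let $f=\log\|\psi\|$ for the hyperbolic metric. Then $\Delta f=-3$ away from the zeros. For every regular value $t$, the divergence theorem gives
$$
\int_{\{f=t\}}|\nabla f|=3\operatorname{Area}\{f>t\}\leq 12\pi(g-1).
$$
Let $\mu$ be a median of $f$ on $D=D(0,\frac34)$ for Lebesgue measure. We use the standard logarithmic truncations $w_\pm=\log(1+(f-\mu)_\pm)$. By the coarea formula, their Dirichlet integrals are at most $12\pi(g-1)\int_0^\infty(1+t)^{-2}dt$. These integrals are conformally invariant, and $w_\pm$ vanishes on at least half of $D$. So the Poincar\'e inequality bounds $w_\pm$ in $H^1(D)$, and Trudinger's inequality bounds $\int_De^{w_\pm}$. Hence $\int_D|f-\mu|$ is bounded in terms of $g$.

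The embedding lifts to a univalent map $\DD\to\DD$ fixing $0$. By the Schwarz lemma and Koebe's distortion theorem, the logarithm of the hyperbolic density has universally bounded oscillation on $D$. Therefore $\int_D\big|\log|F|-\mu'\big|\leq C(g)$ for some constant $\mu'$. Since $\log|F|$ is subharmonic, it is at most $\mu'+16C(g)/\pi$ on $|z|\leq\frac12$. Its mean on $|z|\leq\frac14$ is at least $\mu'-16C(g)/\pi$.
\end{proof}

Iterating along chains of disks gives the following consequence. Suppose that sets exhausting a connected Riemann surface $V$ embed holomorphically in closed pairs $(\Sigma_i,\psi_i)$ of genus $g$, with $\psi_i\not\equiv0$. Let $s_i$ be the maximum of $|\psi_i|$ on a fixed small coordinate disk in $V$. Then a subsequence of $\psi_i/s_i$ converges locally uniformly on $V$ to a nonzero differential.

\subsection{The limit surface}\label{subsec_limit}
Let $\Omega_i\to\Omega$, where $\Sigma_i=\Omega_i/\Gamma_i$ is closed and oriented of genus $g$, and $\Aut(\Omega)$ is discrete. Let $\psi_i$ and $b_i$ be the Pick differential and Blaschke metric of $\Sigma_i$. Fix $p\in\Omega$. We pass to subsequences freely.

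The injectivity radius of $\Sigma_i$ at the image of $p$ is bounded below. Otherwise there are nontrivial $\gamma_i\in\Gamma_i$ moving $p$ by a distance tending to $0$. Each $\langle\gamma_i\rangle$-orbit is unbounded. So for any $t>0$, suitable powers of $\gamma_i$ move $p$ by a distance tending to $t$. By Benz\'ecri's theorem, they subconverge to an element of $\Aut(\Omega)$ moving $p$ by exactly $t$. This is impossible, since $\Aut(\Omega)$ is countable.

By the bounds of \S\ref{subsec_compact} and Cheeger--Gromov compactness \cite{hamilton}, there are a complete oriented surface $(Y,b)$, a tensor $\phi$, and embeddings $F_i$ of sets exhausting $Y$ into $\Sigma_i$, respecting base points, with $F_i^*b_i\to b$ and $F_i^*\psi_i\to\phi$ smoothly. Then $\phi$ is a holomorphic cubic differential with Blaschke metric $b$. Proposition \ref{prop_criterion} gives $\Omega\cong\Omega(Y,\phi)$, and $\phi\not\equiv0$ because $\Omega$ is not an ellipse. By Gauss--Bonnet on $\Sigma_i$, the total absolute curvature of $b$ is at most $4\pi(g-1)$. By Huber's theorem, $Y$ is a compact Riemann surface minus finitely many points $q_j$.

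Take coordinates $v_j$ identifying disjoint punctured neighborhoods of the $q_j$ with $\{|v_j|>\frac12\}$. The Beltrami coefficients of the $F_i$ tend to $0$ in $C^\infty_{\rm loc}$. Solving the Beltrami equation, we may precompose $F_i$ with maps tending to the identity so that it is holomorphic on the \emph{collars} $\{1\leq|v_j|<R_i\}$, where $R_i\to\infty$ slowly.

Lemma \ref{lem_doubling} now passes to the limit and applies to $\phi$ on each disk $D(v,|v|/2)$ with $|v|\geq3$. For $v'=\frac{11}{10}v$ we have $D(v',|v'|/8)\subset D(v,|v|/4)$. Iterating along rays shows that $\phi/dv_j^3$ has polynomial growth. Thus $(Y,\phi)$ is a meromorphic pair.

After shrinking the neighborhoods, rescaling the $v_j$ and decreasing $R_i$, we may assume that $\phi$ has no zeros on $\{|v_j|\geq1\}$ and that $\psi_i$ has none on the collars. Let $Y_0=Y\setminus\bigcup_j\{|v_j|>1\}$. We may assume that the topological type of $F_i:Y_0\to\Sigma_i$ is constant. We will show that this embedding satisfies Definition \ref{def_fit}.

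Fix a complementary component $C_i\subset\Sigma_i$, of topological type $C$ and with index set $J$. Cap it off with the disks $\{|v_j|\leq1\}$. This gives a closed Riemann surface $\widehat C_i$ containing the disjoint disks $\{|v_j|<R_i\}$, $j\in J$.

\subsection{Disks and annuli}
\begin{lemma}\label{lem_annulus}
The component $C$ is not a disk. If it is an annulus, it is of type {\rm(II)}.
\end{lemma}
\begin{proof}
A disk $C_i$ would lift to $\Omega_i$ with boundary of bounded length, so the lift would have bounded diameter. But it contains a collar whose width tends to $\infty$, because $b$ is complete.

Let $C$ be an annulus, with $J=\{1,2\}$. Choose a coordinate $\zeta$ on the sphere $\widehat C_i$ that is $0$ at $v_1=0$ and $\infty$ at $v_2=0$. Write $\psi_i=G_i\,(d\zeta/\zeta)^3$ on $C_i$. By Koebe's theorem, $G_i$ converges to $\phi/(dv_1/v_1)^3$ in the first collar and to $-\phi/(dv_2/v_2)^3$ in the second. In particular $G_i$ is uniformly bounded on $\partial C_i$, hence on $C_i$. So $m_1,m_2\leq3$. The integral of $G_i\,d\zeta/\zeta$ is the same along the two boundary curves, and in the limit this gives $r_1^3=-r_2^3$.
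\end{proof}

\subsection{Counting zeros}
\begin{lemma}\label{lem_ineq}
If $m_j\geq4$ for some $j\in J$, then \eqref{eq_fit} holds.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_annulus}, $\chi(C)<0$. The $j$-th boundary circle of $C_i$ has $k=m_j-3$, so \eqref{eq_count} gives $N(C_i)=6g_C-6-\sum_{j\in J}(m_j-6)$. We must therefore show that
\begin{equation}\label{eq_goal}
N(C_i)\geq\sum_{j\in J,\ m_j\leq3}(4-m_j).
\end{equation}

Mark on $\widehat C_i$ the zeros of $\psi_i$ in $C_i$ and the points $v_j=0,\frac12$. These marked curves subconverge to a stable curve $Z$. Since $\{|v_j|<R_i\}$ contains just two marked points, it gives a rational component $P_j$ of $Z$ with a single node, at $v_j=\infty$. Put $s_i(P_j)=1$. For each other component $V$, Lemma \ref{lem_doubling} gives $s_i(V)>0$ such that $\psi_i/s_i(V)$ converges to a nonzero differential on $V$ minus its nodes. We may assume that $s_i(V)$ either is bounded or tends to $\infty$. We call $V$ \emph{low} or \emph{high} accordingly.

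A node between any two components $V$ and $V'$ corresponds to a plumbing annulus $t_i\leq|\zeta|\leq1$ in $C_i$ free of zeros. Here $t_i\to0$, and $V$ lies on the side $|\zeta|=1$. The winding number $k$ of $\psi_i/(d\zeta/\zeta)^3$ is eventually constant, because of the convergence on $V$. The circular means of $\log|\psi_i/(d\zeta/\zeta)^3|$ are affine in $\log|\zeta|$ with slope $k$. Hence
$$
\log s_i(V')-\log s_i(V)=k\log t_i+O(1).
$$
In particular $k\leq-1$ if $V$ is low and $V'$ is high. For $V=P_j$ we have $k=3-m_j$. So the neighbor of $P_j$ is high if $m_j\geq4$, and low otherwise.

Let $W$ be a connected component of the union of the low components, and let $W_i\subset C_i$ be the corresponding subsurface. Let $J_W$ index the $P_j$ adjacent to $W$, and let $\nu$ be the number of nodes joining $W$ to high components. The union of the components other than the $P_j$ is connected and includes a high one, so $\nu\geq1$. If $J_W\neq\emptyset$, then \eqref{eq_count} gives
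\begin{align*}
N(W_i)&\geq3(|J_W|+\nu-2)+\sum_{j\in J_W}(3-m_j)+\nu\\
&=\sum_{j\in J_W}(4-m_j)+(2|J_W|+4\nu-6)\ \geq\ \sum_{j\in J_W}(4-m_j).
\end{align*}
The sets $J_W$ partition $\{j\in J\mid m_j\leq3\}$. Summing over $W$ gives \eqref{eq_goal}.
\end{proof}

\subsection{Components of genus one}
The remaining conditions are approximate forms of two facts about elliptic functions: one without poles is constant, and none has just one simple pole.

\begin{lemma}\label{lem_torus}
Let $g_C=1$. Then the list of the $m_j\neq6$, $j\in J$, is neither $(5)$ nor $(5,7)$. If it is empty, then $\sum_{j\in J}r_j=0$ for some choice of branches.
\end{lemma}
\begin{proof}
Assume that the list is empty, $(5)$ or $(5,7)$. Put $\alpha_j=m_j-6\in\{-1,0,1\}$ and $n=|J|$, and fix $\epsilon>0$ with $\epsilon(1+n4^n)<1$. After multiplying $v_j$ by a constant, we have $\phi=(1+O(1/v_j))v_j^{\alpha_j}dv_j^3$.

Let $z$ be a flat coordinate on the torus $\widehat C_i$, and write $\psi_i=G\,dz^3$ on $C_i$. Let $\mu_j$ be the value of $dz/dv_j$ at $v_j=0$. Both $G$ and $\mu_j$ depend on $i$. By Koebe's theorem, $\mu_j^{-1}dz/dv_j\to1$ locally uniformly. Let $\beta_j$ be the counterclockwise circle $|v_j|=\Lambda^{3/(\alpha_j+3)}$. If $\Lambda$ is fixed large enough, then for all large $i$ we have on $\beta_j$
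\begin{equation}\label{eq_G}
G=(1+\epsilon_1)\mu_j^{-3}v_j^{\alpha_j},\qquad G\,dz=(1+\epsilon_2)\mu_j^{-2}v_j^{\alpha_j}dv_j,
\end{equation}
with functions $|\epsilon_1|,|\epsilon_2|\leq\epsilon$. Let $W\subset C_i$ be the compact connected surface bounded by the $\beta_j$. Its oriented boundary is $-\sum\beta_j$.

Suppose first that all $\alpha_j=0$. Then $G(\beta_j)$ lies in the closed disk $B_j$ of center $\mu_j^{-3}$ and radius $\epsilon|\mu_j|^{-3}$. By the argument principle, $G(W)\subset\bigcup B_j$. Being connected, $G(W)$ lies in a sector of angle at most $2n\arcsin\epsilon<2\pi$ and avoids $0$. So $\psi_i^{1/3}=G^{1/3}dz$ has a single-valued branch on $W$, and its integrals along the $\beta_j$ add up to $0$. Along a subsequence, this branch converges on each $\beta_j$ to a branch of $\phi^{1/3}$. Hence $\sum r_j=0$.

In the other two cases exactly one index, say $j=1$, has $\alpha_j=-1$. Let $c_j$ be the value of $|\mu_j^{-3}v_j^{\alpha_j}|$ on $\beta_j$. There $|G|\in I_j:=[c_j/2,2c_j]$, and $G$ winds $\alpha_j$ times around $0$. Let $|w|>2c_1$ with $|w|\notin\bigcup I_j$. The number of solutions of $G=w$ in $W$ is
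$$
-\sum_{j:\ c_j>|w|}\alpha_j\leq0,
$$
so there are none. The part of the interval $|G|(W)$ above $2c_1$ is thus covered by the $I_j$ with $j\neq1$. It follows that $c_j\leq4^nc_1$ for all $j$.

On $\beta_j$ we have $|\mu_j^{-2}v_j^{\alpha_j+1}|=\Lambda c_j^{2/3}$. So \eqref{eq_G} gives
$$
\Big|\int_{\beta_1}G\,dz\Big|\geq2\pi(1-\epsilon)\Lambda c_1^{2/3},\qquad
\Big|\int_{\beta_j}G\,dz\Big|\leq2\pi\epsilon\Lambda c_j^{2/3}\quad(j\neq1).
$$
By the choice of $\epsilon$, these integrals cannot add up to $0$. This contradicts Cauchy's theorem on $W$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of the ``only if'' part of Theorem \ref{Dthm}]
Let $\Omega\in\overline{\D}_g$ have discrete automorphism group. By \S\ref{subsec_limit}, $\Omega\cong\Omega(Y,\phi)$ for a meromorphic pair, with $Y_0$ embedded in genus $g$. A complementary component with all $m_j\leq3$ is of type (I) or (II) by Lemma \ref{lem_annulus}. Every other component is of type (III) by Lemmas \ref{lem_ineq} and \ref{lem_torus}.
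\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The triangle has nondiscrete automorphism group. A polygon with $k\geq4$ sides has finite automorphism group, and no nontrivial finite group acts freely and holomorphically on $\CC$. So any pair representing it is $\CC$ with a polynomial differential of degree $k-3$, whose pole has order $k+3$. The complement of the disk $Y_0$ has genus $g\geq2$, and \eqref{eq_fit} reads $k-3\leq6g-6$.
\end{proof}

\begin{thebibliography}{BCGGM19}
\bibitem[BCGGM19]{bcggm} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. \textbf{6} (2019), 196--233.
\bibitem[BH13]{bh} Y. Benoist and D. Hulin, \emph{Cubic differentials and finite volume convex projective surfaces}, Geom. Topol. \textbf{17} (2013), 595--620.
\bibitem[Ben60]{benzecri} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.
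\bibitem[DW15]{dw} D. Dumas and M. Wolf, \emph{Polynomial cubic differentials and convex polygons in the projective plane}, Geom. Funct. Anal. \textbf{25} (2015), 1734--1798.
\bibitem[GT22]{gt} Q. Gendron and G. Tahar, \emph{$k$-diff\'erentielles \`a singularit\'es prescrites}, arXiv:2208.11654.
\bibitem[Gup18]{gupta} S. Gupta, \emph{Limits of harmonic maps and crowned hyperbolic surfaces}, arXiv:1805.03921.
\bibitem[Ham95]{hamilton} R. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995), 545--572.
\bibitem[Hub57]{huber} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.
\bibitem[Lab07]{labourie} F. Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. \textbf{3} (2007), 1057--1099.
\bibitem[Lof01]{loftin} J. Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. \textbf{123} (2001), 255--274.
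\bibitem[Lof19]{loftin_neck} J. Loftin, \emph{Convex $\mathbb{RP}^2$ structures and cubic differentials under neck separation}, J. Differential Geom. \textbf{113} (2019), no.~2; arXiv:1506.03895.
\bibitem[LTW26]{ltw} J. Loftin, A. Tamburelli and M. Wolf, \emph{Limits of cubic differentials and buildings}, Proc. Lond. Math. Soc. \textbf{132} (2026); arXiv:2208.07532.
\bibitem[Nie18]{nie_poles} X. Nie, \emph{Poles of cubic differentials and ends of convex $\mathbb{RP}^2$-surfaces}, arXiv:1806.06319.
\bibitem[Nie19]{nie} X. Nie, \emph{Limit polygons of convex domains in the projective plane}, arXiv:1912.02060.
\bibitem[Oss86]{osserman} R. Osserman, \emph{A survey of minimal surfaces}, 2nd ed., Dover, 1986.
\bibitem[OT21]{ot} C. Ouyang and A. Tamburelli, \emph{Limits of Blaschke metrics}, Duke Math. J. \textbf{170} (2021); arXiv:1911.02119.
\bibitem[Zal75]{zalcman} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.
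\end{thebibliography}

\end{document}
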